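\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\prof}[1]{\langle #1\rangle}

\title{Ramsey Sets in $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite subset $X$ of $\ell_p^d$ is called {\it $\ell_p$-Ramsey} if for every $r$ there is
an $n$ such that each $r$-colouring of $\ell_p^n$ contains a monochromatic isometric copy
of $X$. For $p=1$ and $p=\infty$ all finite sets have this property. For $p=2$ three
collinear points already fail it, and the Ramsey sets were classified only recently.

We determine what happens for the other values of $p$. If $p$ is not an even integer then
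every finite set is $\ell_p$-Ramsey. If $p$ is even we give a necessary and sufficient
condition, which for sets with algebraic distances is a degree $p$ analogue of lying on
a sphere. The main step is to show that the only obstructions are colourings of the kind
used by Leader and Russell for inhomogeneous linear systems.
\end{abstract}

\section{Introduction}

Euclidean Ramsey theory began with the 1973 paper of Erd\H os, Graham, Montgomery,
Rothschild, Spencer and Straus \cite{E}, and its basic question makes sense in any of the
$\ell_p$ norms. Write $\ell_p^n$ for $\R^n$ with the norm $\|y\|=(\sum|y_s|^p)^{1/p}$. A
finite set $X\subset\ell_p^d$ is {\it $\ell_p$-Ramsey} if for every $r$ there is an $n$ such
that, however $\ell_p^n$ is $r$-coloured, some colour class contains an isometric copy of
$X$. Which sets are $\ell_p$-Ramsey?

For $p=2$, it was shown in \cite{E} that a Ramsey set must lie on a sphere. The reason is
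that otherwise the squared norms of the points of any copy satisfy an inhomogeneous linear
equation with no constant solution. In the other direction, Frankl and R\"odl \cite{FR}
proved that simplices are Ramsey, and K\v r\'\i\v z \cite{K} did the same for sets with a
soluble transitive group of symmetries. Very recently P\'alv\"olgyi \cite{P} found a
spherical set that is not Ramsey, and a preprint of OpenAI \cite{O} has classified the Ramsey
sets by a tensor condition over the field generated by their coordinates.

At the two ends of the scale there is no obstruction. A finite subset of $\ell_1^d$ embeds
isometrically in the vertex set of a box, and boxes are $\ell_p$-Ramsey by the product
argument of \cite{E}. Every finite set is also $\ell_\infty$-Ramsey, even with exponentially
many colours, as was shown by Kupavskii and Sagdeev \cite{KuS}.

Much less has been known for the remaining values of $p$. There are results for special
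families such as boxes (see Sagdeev \cite{Sa}), but to our knowledge even the case of three
equally spaced collinear points has been open. Kirova and Sagdeev \cite{KiS} proved that
every finite-dimensional normed space has a $2$-colouring with no long monochromatic
arithmetic progression of unit step. Their bound on the length grows with the dimension. For
$p=2$ it need not do so \cite{E}, and this leaves the question of whether the same is true
for all $1<p<\infty$.

In this paper we answer both questions. We show that {\it if $p$ is not an even integer then
every finite set is $\ell_p$-Ramsey}. In particular, for such $p$ there is no bound on the
length of progressions that is independent of the dimension, whatever the number of colours.
For even $p$ there is such a bound, and the smallest sets that are not $\ell_p$-Ramsey have
exactly $p+1$ points. Moreover, for even $p$ a set with algebraic distances is
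$\ell_p$-Ramsey if and only if it has an isometric copy on a hypersurface $\sum P_s(y_s)=0$,
where the $P_s$ are monic polynomials of degree $p$.

All of this comes from one criterion, valid for every finite set and every $1<p<\infty$. The
set $X$ is $\ell_p$-Ramsey precisely when it has pairs of scaled copies, one arbitrarily
many times larger than the other, in which corresponding points differ only in the order of
their coordinates.

The criterion is suggested by the proof, due to Leader and Russell \cite{LR}, that a
partition regular system $Ax=b$ with $b\neq0$ over a commutative ring has a constant
solution. They treat the system as a single equation in a large abelian group, find a
homomorphism to the circle that separates $b$ from the values taken at constant vectors, and
colour each point by the approximate images of all the contributions it could make. We do the
same, with a group that records the multiset of coordinates of each point of a copy. We then
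show that when there is no such separation the set is Ramsey. For this second half the plan
is to pass from rearrangements of coordinates to words in a group, and then to apply
ultrafilters and the Hales--Jewett theorem. As we understand it, this is also the plan
followed in \cite{O}, and we claim no novelty for it, or for any of our statements when
$p=2$. No result of \cite{O} is assumed.

Section 2 contains the colouring, and Section 3 completes the proof of the criterion. We
apply it in Section 4 when $p$ is not even, and in Section 5 when it is.

\section{A colouring for rigid sets}

From now on $1<p<\infty$, and $X\subset\ell_p^d$ is a set of $k\geq2$ points. A map
$u=(u_1,\ldots,u_n)$ from $X$ to some $\R^n$ is a {\it copy of weight $w(u)$} if
\[
\|u(x)-u(y)\|^p=w(u)\,\|x-y\|^p\qquad\text{for all }x,y\in X.
\]
Thus the isometric copies have weight $1$ and the constant maps have weight $0$.
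Concatenating copies adds their weights, and multiplying a copy by $t$ multiplies its weight
by $|t|^p$. Translations, and permutations or sign changes of the coordinates, leave the
weight alone.

Let $R$ be the real group algebra of $(\R,+)$, with basis $z^a$, $a\in\R$. The {\it profile}
of a copy $u$ is
\[
\prof u=\bigl(z^{u_1(x)}+\cdots+z^{u_n(x)}\bigr)_{x\in X}\in R^X.
\]
Profiles add under concatenation. The equation $\prof u=\prof v$ says that each $u(x)$ is a
rearrangement of $v(x)$, by a permutation that may depend on $x$. We call $X$ {\it rigid} if
there is a constant $C\geq1$ such that $w(u)\leq Cw(v)$ whenever $\prof u=\prof v$, and
{\it flexible} otherwise.

\begin{lemma}\label{sep}
If $X$ is rigid, with constant $C$, then there is a linear map $\Phi:R^X\to\R$ such that
$w(u)\leq\Phi\prof u\leq Cw(u)$ for every copy $u$.
\end{lemma}

\begin{proof}
Let $u^{(1)},\ldots,u^{(m)}$ be copies, with weights $w_1,\ldots,w_m$. For non-negative reals
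$\alpha_i,\beta_i$ we claim that
\begin{equation}\label{cone}
\sum(\beta_i-\alpha_i)\prof{u^{(i)}}=0\quad\text{implies}\quad
\sum(C\beta_i-\alpha_i)w_i\geq0.
\end{equation}
When the $\alpha_i$ and $\beta_i$ are integers, this is rigidity applied to two
concatenations. The general case follows because the hypothesis defines a rational polyhedral
cone, which is generated by its integer points.

For $\xi$ in the span of the profiles, let $q(\xi)$ be the infimum of
$\sum(C\beta_i-\alpha_i)w_i$ over all representations
$\xi=\sum(\beta_i-\alpha_i)\prof{u^{(i)}}$ with $\alpha_i,\beta_i\geq0$. Adding a fixed
representation of $-\xi$ and using (\ref{cone}), we see that $q(\xi)>-\infty$. So $q$ is a
sublinear functional, and by the Hahn--Banach theorem there is a linear $\Phi\leq q$. As
$q(\prof u)\leq Cw(u)$ and $q(-\prof u)\leq-w(u)$, any linear extension of $\Phi$ to $R^X$
will do.
\end{proof}

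\begin{theorem}\label{colour}
A rigid set is not $\ell_p$-Ramsey.
\end{theorem}

\begin{proof}
Take $\Phi$ as in Lemma \ref{sep}, and let $\theta:R^X\to\T=\R/\Z$ be $\Phi/(2C)$ reduced
modulo $1$. Then $\theta\prof u=0$ when $u$ is constant, while $\theta\prof u$ lies in
$[1/(2C),1/2]$ when $u$ is isometric.

For $x\in X$ and $y\in\R^n$, let $c_x(y)$ be the element of $R^X$ with $\sum_s z^{y_s}$ in
position $x$ and $0$ elsewhere, so that $\prof u=\sum_x c_x(u(x))$. Cut $\T$ into $N$ equal
half-open arcs, where $N\geq2Ck$. Colour $y$ by listing, for each $x\in X$, the arc that
contains $\theta(c_x(y))$. This uses at most $N^k$ colours, whatever the value of $n$.

Suppose that an isometric copy $u$ is monochromatic, and fix $x_0\in X$. Comparing $u$ with
the constant copy at $u(x_0)$ gives
\[
\theta\prof u=\sum_{x\in X}\bigl(\theta(c_x(u(x)))-\theta(c_x(u(x_0)))\bigr).
\]
Every term is at distance less than $1/N$ from $0$. So $\theta\prof u$ is at distance less
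than $1/(2C)$ from $0$, which is impossible.
\end{proof}

This is the colouring of \cite{LR}, which in turn is related to one of Straus \cite{S}, with
the maps $c_x$ in place of the columns of a matrix. In \cite{LR} a single element has to be
kept away from zero. Here the profiles of all isometric copies have to be kept away at once,
and that is why $\theta$ is obtained from the Hahn--Banach theorem.

\section{The result for flexible sets}

To prove the converse we must take account of the order of the coordinates. Let $F$ be the
free group on symbols $\overline a$, one for each non-zero real $a$, and put
$\overline0=1$. The maps from $X$ to $F$ form a group $F^X$ under pointwise multiplication.
For $\lambda\geq0$, let $M_\lambda$ consist of those $g\in F^X$ that can be written as
\begin{equation}\label{word}
g(x)=f_0\,\overline{u_1(x)}\,f_1\,\overline{u_2(x)}\cdots\overline{u_n(x)}\,f_n,
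\end{equation}
where $u$ is a copy of weight $\lambda$ and $f_0,\ldots,f_n\in F$ do not depend on $x$. The
constant maps lie in $M_0$, and $M_\lambda M_\mu\subset M_{\lambda+\mu}$. Our task is to find
one element that lies in many different $M_\lambda$.

Write $M_{\leq\lambda}$ for the union of the $M_\mu$ with $\mu\leq\lambda$. A
{\it $\lambda$-fraction} is an element $gh^{-1}$ with $g,h\in M_{\leq\lambda}$. We call an
element of $F^X$ {\it negligible} if it is a $\lambda$-fraction for every $\lambda>0$.

\begin{lemma}\label{ore}
The product of two $\lambda$-fractions is a $2^k\lambda$-fraction. In particular, the
negligible elements form a subgroup of $F^X$.
\end{lemma}

\begin{proof}
Let the fractions be $ag^{-1}$ and $hb^{-1}$, with $a,b,g,h\in M_{\leq\lambda}$, and list the
points of $X$ as $x_1,\ldots,x_k$. Starting from $g_0=g$ and $h_0=h$, put
\[
g_i=g_{i-1}c_ih_{i-1},\qquad h_i=h_{i-1}c_ig_{i-1},
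\]
where $c_i$ is the constant map with value $g_{i-1}(x_i)^{-1}$. Then $g_i$ and $h_i$ agree at
$x_i$, and also wherever $g_{i-1}$ and $h_{i-1}$ agree. Hence $g_k=h_k$.

By induction $g_i,h_i\in M_{\leq2^i\lambda}$, so that $g_k=gg'$ and $h_k=hh'$ with
$g',h'\in M_{\leq(2^k-1)\lambda}$. Thus $g^{-1}h=g'h'^{-1}$, and the product of our fractions
is $(ag')(bh')^{-1}$. The last assertion follows, as the inverse of a $\lambda$-fraction is a
$\lambda$-fraction.
\end{proof}

Let $F_1=F$ and $F_{j+1}=[F_j,F]$ be the lower central series of $F$. Recall that $F_j$ is
generated by the iterated commutators $[f_1,\ldots,f_j]$ with $f_1,\ldots,f_j\in F$ (for
$j=1$ this just means $f_1$). The next lemma is where we need $p>1$.

\begin{lemma}\label{negl}
Every element of $F^X$ with all its values in $F_{k-1}$ is negligible.
\end{lemma}

\begin{proof}
We first claim that, given distinct $x,y\in X$, an element $f\in F$ and $\lambda>0$, there is
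a $g\in M_{\leq\lambda}$ with $g(x)=f$ and $g(y)=1$.

Suppose that $f=\overline a$. Take an isometric copy $u$, with signs chosen so that
$u_s(x)\geq u_s(y)$ for all $s$, and put $\sigma=\sum_s(u_s(x)-u_s(y))>0$. Concatenate $N$
copies of $u$ and multiply by $a/(N\sigma)$. The resulting copy $v$ has
$\sum_s(v_s(x)-v_s(y))=a$, and its weight $N^{1-p}|a/\sigma|^p$ is at most $\lambda$ if $N$ is
large. Translate $v$ so that $v_1(y)=0$ and $v_{s+1}(y)=v_s(x)$ for each $s$. Then
\[
v(y)=(0,a_1,\ldots,a_{n-1}),\qquad v(x)=(a_1,\ldots,a_{n-1},a)
\]
for some reals $a_s$. So we obtain $g$ by using $v$ in (\ref{word}), with
$f_0=(\overline{a_1}\cdots\overline{a_{n-1}})^{-1}$ and all other $f_s$ equal to $1$. For
$f=\overline a^{\,-1}$, interchange $x$ and $y$ in this construction and multiply by the
constant $\overline a^{\,-1}$. The claim for general $f$ follows on taking products.

Now fix $x\in X$ and $f_1,\ldots,f_{k-1}\in F$. Let $h$ take the value
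$[f_1,\ldots,f_{k-1}]$ at $x$, and the value $1$ at the other points $y_1,\ldots,y_{k-1}$ of
$X$. By Lemma \ref{ore} it is enough to show that $h$ is negligible. Given $\lambda>0$, choose
$g_i\in M_{\leq\lambda}$ with $g_i(x)=f_i$ and $g_i(y_i)=1$. An iterated commutator is trivial
as soon as one of its entries is, so $h=[g_1,\ldots,g_{k-1}]$. By Lemma \ref{ore} this is a
$K\lambda$-fraction, where $K$ depends only on $k$. As $\lambda$ was arbitrary, $h$ is
negligible.
\end{proof}

\begin{lemma}\label{many}
If $X$ is flexible then for every positive integer $m$ the sets
$M_1,M_{1/2},\ldots,M_{1/m}$ have a common element.
\end{lemma}

\begin{proof}
Choose copies $u,v:X\to\R^n$ with $\prof u=\prof v$ and $w(u)>m\,w(v)$. Define words in
variables $t_1,\ldots,t_n$ by $W_1=t_1\cdots t_n$ and
\[
W_{j+1}(t_1,\ldots,t_n)=\prod_{\sigma\in S_n}W_j(t_{\sigma(1)},\ldots,t_{\sigma(n)}),
\]
the product being taken in some fixed order. If elements of $F$ are substituted for the
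variables, then the value of $W_j$ modulo $F_j$ is unchanged by permuting them. This is
trivial for $j=1$. If it holds for $j$, then the factors of $W_{j+1}$ are congruent modulo
$F_j$, and so commute modulo $F_{j+1}$. Since permuting the variables only permutes these
factors, it holds for $j+1$.

The word $W=W_{k-1}$ involves no inverses, and each variable occurs in it the same number of
times, say $L$. So the maps
\[
U(x)=W\bigl(\overline{u_1(x)},\ldots,\overline{u_n(x)}\bigr),\qquad
V(x)=W\bigl(\overline{v_1(x)},\ldots,\overline{v_n(x)}\bigr)
\]
lie in $M_{Lw(u)}$ and $M_{Lw(v)}$ respectively. As $u(x)$ is a rearrangement of $v(x)$, all
values of $V^{-1}U$ lie in $F_{k-1}$. By Lemma \ref{negl} we may write $V^{-1}U=ab^{-1}$ with
$a,b\in M_{\leq\varepsilon}$, for any $\varepsilon>0$. Taking $\varepsilon$ small, we find
that $g=Va=Ub$ lies in $M_\lambda\cap M_\mu$ for some $\lambda$ and $\mu$ with $\mu>m\lambda$.

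Multiplying $g$ by an element of $M_\delta$ adds $\delta$ to both $\lambda$ and $\mu$. By a
suitable choice of a small $\delta>0$, we may therefore assume also that $\lambda>0$ and that
$\mu/\lambda$ is rational. Each of $\mu,\mu/2,\ldots,\mu/m$ is now a convex combination of
$\lambda$ and $\mu$ with rational coefficients. If $N$ is a common denominator for these
coefficients, then $g^N\in M_{N\mu/j}$ for every $j\leq m$. Finally, for $t>0$ the
automorphism $\overline a\mapsto\overline{ta}$ of $F$ carries each $M_\nu$ into $M_{t^p\nu}$,
and we apply this with $t^p=1/(N\mu)$.
\end{proof}

We shall use two standard results. The Hales--Jewett theorem \cite{HJ} states that for every
$r$ there is an $m$ such that each $r$-colouring of $X^m$ has a monochromatic line. Here a
line is obtained by letting a non-empty set of `active' coordinates take a common value
$x\in X$, the others being fixed. Next, the ultrafilters on a semigroup $S$ form a semigroup
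$\beta S\supset S$, in which $A\in\U\U'$ means that for $\U$-most $y$, for $\U'$-most $y'$, we
have $yy'\in A$. There is an idempotent $\E\in\beta S$ such that $\E(\beta S)\E$ is a group
with identity $\E$, namely any minimal idempotent (see \cite[Chapters 1, 2 and 4]{HS}).

\begin{theorem}\label{crit}
Let $1<p<\infty$. A finite subset of $\ell_p^d$ with at least two points is $\ell_p$-Ramsey
if and only if it is flexible.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{colour}. For the other, let $X$ be flexible, and suppose that
for some $r$ every $\ell_p^n$ has an $r$-colouring with no monochromatic isometric copy of
$X$. Together these give an $r$-colouring of $S=\bigcup_{n\geq1}\R^n$, which is a semigroup
under concatenation. With $\E$ as above, define a homomorphism $\pi:F\to\E(\beta S)\E$ by
\[
\pi(\overline a)=(\E a\E)(\E0\E)^{-1},
\]
where $a$ and $0$ are regarded as sequences of length one. This formula is also correct for
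$a=0$. Give each $f\in F$ the colour whose class belongs to the ultrafilter $\pi(f)$.

Take $m$ from the Hales--Jewett theorem, and $g\in M_1\cap\cdots\cap M_{1/m}$ from Lemma
\ref{many}. Colour $(x_1,\ldots,x_m)\in X^m$ with the colour of $g(x_1)\cdots g(x_m)$. A
monochromatic line with $j$ active coordinates yields an element $h\in F^X$ whose values all
have the same colour. It is a product of constants and $j$ factors equal to $g$. Since
$g\in M_{1/j}$, we have $h\in M_1$.

Write $h$ in the form (\ref{word}) with $u$ isometric, and apply $\pi$. We obtain
\[
\pi(h(x))=\U_0\,u_1(x)\,\U_1\cdots u_n(x)\,\U_n,
\]
where the ultrafilters $\U_s$ do not depend on $x$. One colour class $A\subset S$ belongs to
all of these products. So for each $x$ it is true that for $\U_0$-most $y_0$, \ldots, for
$\U_n$-most $y_n$,
\[
y_0\,u_1(x)\,y_1\cdots u_n(x)\,y_n\in A.
\]
Ultrafilters are closed under finite intersections, so we may choose $y_0,\ldots,y_n$ in turn
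to serve for all $x\in X$ at once. The resulting $k$ sequences have the same length, and form
a monochromatic isometric copy of $X$. This is a contradiction.
\end{proof}

Several of the devices above are classical. Lemma \ref{ore} is a quantitative form of Ore's
condition for forming fractions. Its recursion is the one behind Malcev's identities for
nilpotent semigroups \cite{M}, and the words $W_j$ are a variant of the Prouhet--Thue--Morse
construction. The fact that a slowly varying sequence is close to its shift, used in Lemma
\ref{negl}, also underlies the work of Matou\v sek and R\"odl \cite{MR}.

\section{The result when $p$ is not even}

Flexibility asks for an arbitrarily large ratio of weights. However, if only homothetic copies
are involved then any discrepancy at all can be amplified. For $t\in\R$ and $a\in\R^d$, write
$\prof{tX+a}$ for the profile of the copy $x\mapsto tx+a$, which has weight $|t|^p$. Recall
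that every abelian group has an {\it invariant mean}: a translation-invariant linear
functional on the bounded real functions, whose value at each function lies between the
infimum and the supremum of that function.

\begin{lemma}\label{amp}
Suppose that there is a finite linear relation $\sum r_i\prof{t_iX+a_i}=0$, with real
coefficients, such that $\sum r_i|t_i|^p\neq0$. Then $X$ is $\ell_p$-Ramsey.
\end{lemma}

\begin{proof}
If not, then $X$ is rigid by Theorem \ref{crit}, and we may take $\Phi$ as in Lemma
\ref{sep}. Fix $t$. As a function of $a\in\R^d$, the quantity $\Phi\prof{tX+a}$ lies between
$|t|^p$ and $C|t|^p$. It is also a sum of $d$ functions, one of each coordinate of $a$, so each
of these functions is bounded. Writing ${\bf1}=(1,\ldots,1)$ and fixing an invariant mean on
$\R$, we deduce that the mean of
\[
b\mapsto\Phi\prof{tX+a+b{\bf1}}
\]
does not depend on $a$. Call it $\phi(t)$, so that $|t|^p\leq\phi(t)\leq C|t|^p$.

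For $\tau\neq0$ and $b\in\R$, apply the linear map $z^y\mapsto z^{\tau y+b}$ to each entry of
the given relation. This gives $\sum r_i\prof{\tau t_iX+\tau a_i+b{\bf1}}=0$. Applying $\Phi$
and taking the mean over $b$, we get $\sum r_i\phi(\tau t_i)=0$. Hence the function
$\psi(t)=\phi(t)/|t|^p$, which maps $\R\setminus\{0\}$ to $[1,C]$, satisfies
\[
\sum_{i:\,t_i\neq0}r_i|t_i|^p\,\psi(\tau t_i)=0\qquad\text{for all }\tau\neq0.
\]
Now take an invariant mean over $\tau$ in the multiplicative group $\R\setminus\{0\}$. The
mean of $\psi$ is at least $1$, so $\sum r_i|t_i|^p=0$, contrary to hypothesis.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{main}
Let $1<p<\infty$, and suppose that $p$ is not an even integer. Then every finite subset of
$\ell_p^d$ is $\ell_p$-Ramsey.
\end{theorem}

\begin{proof}
Fix $t\in\R$, and for each $A\subset X$ consider the homothetic copy
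\[
u_A(x)=tx+\sum_{y\in A}(x-y),
\]
which has ratio $t+|A|$. The point $u_A(x)$ does not change when $x$ is added to or removed
from $A$. So in each position the terms of $\sum_A(-1)^{|A|}\prof{u_A}$ cancel in pairs, and
this sum is zero. By Lemma \ref{amp} it is enough to find a $t$ for which
\begin{equation}\label{diff}
\sum_{j=0}^k(-1)^j\binom kj|t+j|^p\neq0.
\end{equation}
The terms with $j\geq1$ are infinitely differentiable near $t=0$. The term with $j=0$ is not,
because $p$ is not an even integer. So the sum cannot vanish identically.
\end{proof}

The alternating sum here is the usual differencing argument for functional equations of
Fr\'echet type. In effect it shows that a colouring as in Section 2 can exist only if $|t|^p$
is a polynomial in $t$.

\section{The result when $p$ is even}

Let $p$ be an even integer. We call a set $Y\subset\R^n$ {\it $p$-spherical} if there are monic
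real polynomials $P_1,\ldots,P_n$ of degree $p$ such that $\sum_sP_s(y_s)=0$ for all $y\in Y$.
For $p=2$ this means that $Y$ lies on a sphere.

\begin{theorem}\label{even}
Let $p$ be even and let $X\subset\ell_p^d$ be finite. If $X$ is $\ell_p$-Ramsey then it has a
$p$-spherical isometric copy. If the distances in $X$ are algebraic then the converse holds.
\end{theorem}

\begin{proof}
Let $H\subset\R^X$ be the span of the functions $v_s^j$, where $v_s$ is a coordinate of any
copy $v$ and $0\leq j<p$. As $H$ is finite-dimensional, by concatenating and rescaling we can
find a single isometric copy $u$ whose functions $u_s^j$, $0\leq j<p$, span $H$. Fix
$x_0\in X$ and put $\rho(x)=\|x-x_0\|^p$. For any copy $v$ we have
\[
w(v)\rho=\sum_s\bigl(v_s-v_s(x_0)\bigr)^p\equiv\sum_sv_s^p\pmod H,
\]
and the right-hand side depends only on $\prof v$. If $X$ is $\ell_p$-Ramsey then, by Theorem
\ref{colour}, two copies of different weights have the same profile, and so $\rho\in H$. Hence
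$\sum_su_s^p\in H$, which says that $u(X)$ is $p$-spherical.

For the converse, note that the existence of a $p$-spherical isometric copy in a given
dimension is expressed by polynomial equations with real algebraic coefficients. By Tarski's
transfer principle, if these have a real solution then they have a real algebraic one. After
scaling, we may thus assume that the coordinates of the points of $X$ lie in the ring of
integers $O$ of a number field $K\subset\R$, and that $\sum_sP_s(x_s)=0$ on $X$, where
$P_s(y)=\sum_{j=0}^pc_{s,j}y^j$ and $c_{s,p}=1$.

Let $R_0\subset R$ be the span of the $z^t$ with $t\in O$. This is a ring of Laurent
polynomials in finitely many variables, so it is noetherian. Let $I$ be its ideal generated by
the $z^t-1$. Let $N$ be the submodule of $R_0^X$ generated by the vectors
$(z^{tx_s})_{x\in X}$, for $t\in O$ and $1\leq s\leq d$. By the Artin--Rees lemma
\cite[Corollary 10.10]{AM} there is a $J\geq2$ such that
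\begin{equation}\label{ar}
N\cap I^JR_0^X\subset IN.
\end{equation}

For $y\in O$ let $D_y$ be the endomorphism $z^t\mapsto z^{yt}$ of the algebra $R_0$, which maps
$I$ into $I$. We construct a common eigenvector of the $D_y$ modulo $I^J$. The truncated
logarithm
\[
t\mapsto\sum_{1\leq i<J}(-1)^{i-1}(z^t-1)^i/i
\]
is an additive map from $O$ to $I/I^J$. Extend it to a real-linear map $\Lambda$ on
$O\otimes_\Z\R=K\otimes_\Q\R$, so that $D_y\Lambda(\xi)=\Lambda((y\otimes1)\xi)$ for all $\xi$.
The algebra $K\otimes_\Q\R$ is a product of fields, and the multiplication map
$t\otimes c\mapsto tc$ is the projection onto a factor $\R$. Let $\omega$ be the identity
element of that factor, and let $\zeta\in I$ represent $\Lambda(\omega)$. Since
$(y\otimes1)\omega=(1\otimes y)\omega$, we have
\[
D_y\zeta\equiv y\zeta\pmod{I^J}\qquad\text{for all }y\in O.
\]
Also, the substitution $z^t\mapsto\exp(tT)$ into formal power series sends $\Lambda(t)$ to
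$tT$, and hence $\zeta$ to $T$, modulo $T^J$. So if we write $\zeta^p=\sum_tr_tz^t$ and compare
coefficients of $T^p$, we obtain
\begin{equation}\label{moment}
\sum_tr_tt^p=p!.
\end{equation}

Put $\eta_{s,j}=(D_{x_s}(\zeta^j))_{x\in X}$, an element of $N$. The entry of
$\sum_{s,j}c_{s,j}\zeta^{p-j}\eta_{s,j}$ in position $x$ is congruent modulo $I^J$ to
$\zeta^p\sum_sP_s(x_s)=0$. So this sum lies in $IN$, by (\ref{ar}). Its terms with $j<p$ lie in
$IN$ as well, and therefore so does
\[
\sum_s\eta_{s,p}=\sum_tr_t\prof{tX}.
\]
But $IN$ is spanned over $\R$ by the vectors
\[
(z^a-z^b)(z^{tx_s})_{x\in X}=\prof{tX+ae_s}-\prof{tX+be_s},
\]
where $a,b,t\in O$ and $e_s$ is a standard basis vector. The two copies on the right have equal
weight. We thus have a linear relation between profiles of homothetic copies in which, by
(\ref{moment}), the corresponding combination of the weights is $p!$. Lemma \ref{amp} now
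shows that $X$ is $\ell_p$-Ramsey.
\end{proof}

The heptagon of \cite{P} shows that, at least for $p=2$, the hypothesis on the distances cannot
simply be dropped. Without it we have the criterion of Theorem \ref{crit}, which is less
explicit. For small sets and for collinear sets, though, no such hypothesis is needed.

\begin{theorem}
Let $p$ be even. Every subset of $\ell_p^d$ with at most $p$ points is $\ell_p$-Ramsey, and no
set containing $p+1$ collinear points is $\ell_p$-Ramsey.
\end{theorem}

\begin{proof}
If $k\leq p$ then the sum in (\ref{diff}) is a non-zero polynomial of degree $p-k$, so the
proof of Theorem \ref{main} applies. For the second assertion, the norm is strictly convex, so
an isometric copy of a collinear set lies on a line $\{a+tv:t\in\R\}$ with $\|v\|=1$. If the
$P_s$ are monic of degree $p$ then so is $\sum_sP_s(a_s+tv_s)$, as a polynomial in $t$. It
cannot have $p+1$ roots, and the result follows from Theorem \ref{even}.
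\end{proof}

Finally, we return to arithmetic progressions of unit step. For even $p$, colour
$y\in\ell_p^n$ according to the half of $\T$ in which $\sqrt2\,\|y\|^p$ lies. Along such a
progression this quantity is a polynomial of degree $p$ with leading coefficient $\sqrt2$.
Weyl's equidistribution theorem is uniform in the lower coefficients, so the monochromatic
progressions have length bounded in terms of $p$ alone. Together with Theorem \ref{main}, this
shows that for $1<p<\infty$ the length in the theorem of Kirova and Sagdeev can be taken
independent of the dimension if and only if $p$ is an even integer.

\end{document}
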